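\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\rd}{\mathbb R^d_\theta}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HS}{\mathfrak S_2}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Regularity and blow-up on quantum Euclidean spaces]{Global regularity and blow-up for the Navier-Stokes equations on quantum Euclidean spaces}
\author{Claude}
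\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the global regularity problem for the symmetric Navier-Stokes equation on the quantum Euclidean space $\rd$ for every $d$ and every $\theta\neq0$. All self-adjoint divergence free data in the critical space $L_d(\rd)$ have global smooth solutions if and only if $\dim\ker\theta\le2$. In particular, global regularity holds for every $\theta\ne0$ in dimensions three and four. When $\dim\ker\theta\ge3$, a singularity forms from Schwartz data, without forcing and in spite of the energy identity. It is modelled on a backward self-similar solution of the Navier-Stokes equation on $\rr^3$ whose velocity components are symmetric $3\times3$ matrices. We also show that the equation with asymmetric nonlinear term has blow-up solutions on every Moyal plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\theta$ be a real antisymmetric $d\times d$ matrix. Unitaries $\lambda_\theta(\xi)$, $\xi\in\rr^d$, subject to
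$$\lambda_\theta(\xi)\lambda_\theta(\eta)=e^{\ii(\xi,\theta\eta)}\lambda_\theta(\eta)\lambda_\theta(\xi),$$
generate a von Neumann algebra $\rd$ called the quantum Euclidean space. It carries a trace $\tau_\theta$, spaces $L_q(\rd)$, a Schwartz class $\mathcal S(\rd)$ and commuting derivations $\partial_1,\dots,\partial_d$. For $\theta=0$ these are the usual objects on $\rr^d$.

Hydrodynamics on such spaces was proposed by Saitou, Bamba and Sugamoto \cite{SBS}. In operator form, the Navier-Stokes equation is
\begin{equation}\label{ns}
\partial_tu-\Delta u+F(u)+\nabla\Pi=0,\qquad \dv u=0,\qquad u(0)=u_0,
\end{equation}
where $F$ is either the asymmetric or the symmetric nonlinear term,
$$A(u)_i=\sum_ju_j\,\partial_ju_i,\qquad S(u)_i=\sum_ju_j\circ\partial_ju_i,\qquad a\circ b:=\tfrac12(ab+ba).$$
Chen, Hong, Wang and Wang established the following local theory. The subscript $0$ indicates divergence free fields, and solutions are understood in the mild sense.

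\begin{thmA}[{\cite[Theorems 1.1 and 1.2]{CHWW}}]
Let $d\ge2$, $F\in\{A,S\}$ and $u_0\in[L_d(\rd)]_0^d$. Then \eqref{ns} has a unique maximal solution
$$u\in C([0,T_{u_0});[L_d(\rd)]_0^d)\cap L_{d+2}^{\rm loc}([0,T_{u_0});[L_{d+2}(\rd)]^d).$$
It is smooth: all its derivatives are continuous from $(0,T_{u_0})$ to $L_d(\rd)\cap L_\infty(\rd)$. If $T_{u_0}<\infty$, then $\int_0^{T_{u_0}}\|u\|_{L_{d+2}}^{d+2}\,dt=\infty$. If $\|u_0\|_{L_d}$ is small, then $T_{u_0}=\infty$.
\end{thmA}

For $F=S$ and self-adjoint data which also lie in $L_2$, they prove the energy identity as well. Global regularity for large self-adjoint data was known in two cases. McDonald \cite{M} proved it for $\det\theta\ne0$ and $u_0\in H^2(\rd)$, and \cite[Theorem 1.2(iii)]{CHWW} gives it for $d=2$ and $u_0\in L_2$. Neither result applies in any odd dimension. Our main theorem decides the question for all $\theta\neq0$.

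\begin{thm}\label{main}
Let $d\ge2$, $\theta\ne0$, $k=\dim\ker\theta$ and $F=S$.
\begin{enumerate}
\item[\rm(i)] If $k\le2$, then $T_{u_0}=\infty$ for every self-adjoint $u_0\in[L_d(\rd)]^d_0$.
\item[\rm(ii)] If $k\ge3$, then there is a self-adjoint $u_0\in[\mathcal S(\rd)]_0^d$ with $T_{u_0}<\infty$. Its solution satisfies
$$\|u(t)\|_{L_\infty(\rd)}\sim(T_{u_0}-t)^{-1/2}\qquad\text{as }t\nearrow T_{u_0}.$$
\end{enumerate}
\end{thm}

The singularity in (ii) comes from an exact solution with values in the space $\mathrm{Sym}_3$ of real symmetric $3\times3$ matrices.

\begin{thm}\label{leray}
There is a nonzero smooth field $\mathcal V:\rr^3\to[\mathrm{Sym}_3]^3$ with $|\mathcal V(z)|\lesssim(1+|z|)^{-1}$ such that $V(t,z)=(-t)^{-1/2}\mathcal V(z/\sqrt{-t})$ solves
$$\partial_tV-\Delta V+S(V)+\nabla\Pi=0,\qquad\dv V=0\qquad\text{on }(-\infty,0)\times\rr^3,$$
with a smooth $\mathrm{Sym}_3$-valued pressure $\Pi$.
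\end{thm}

Global well-posedness for $F=A$ is left open in \cite[Remark 1.3(ii)]{CHWW}. It fails already in dimension two.

\begin{thm}\label{asym}
Let $d=2$, $\theta\neq0$ and $F=A$. Then $T_{u_0}<\infty$ for some $u_0\in[\mathcal S(\rr^2_\theta)]_0^2$.
\end{thm}

\begin{remark}
(i) Since $\theta$ has even rank, Theorem \ref{main}(i) covers every $\theta\neq0$ when $d\le4$. It does not assume finite energy. The first case of blow-up is $d=5$, $\operatorname{rank}\theta=2$.

(ii) We prove nothing about the classical case $\theta=0$, $d\geq3$. Matrices are essential in Theorem \ref{leray}, since scalar profiles with this decay vanish by the theorems of Ne\v cas, R\r u\v zi\v cka and \v Sver\'ak \cite{NRS} and Tsai \cite{Ts}.

(iii) The datum in Theorem \ref{asym} is skew-adjoint, as Theorem A allows. We do not know whether it can be taken self-adjoint.
\end{remark}

Theorem \ref{main}(i) rests on the fact that, for small times, the heat semigroup on $\rd$ improves integrability as it does in dimension $k$. This extends the observation behind McDonald's theorem, which is the case $k=0$. We combine it with Calder\'on's splitting of the datum \cite{Ca,GP}.

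The proof of (ii) has three parts. First, a rotation equivariant ansatz reduces the matrix equation on $\rr^3$ exactly to
\begin{equation}\label{scalar}
\partial_tw=\partial_r^2w+\frac4r\partial_rw+rg\,\partial_rw+\frac52w^2,\qquad w=g+\frac r5\partial_rg .
\end{equation}
For the density $\rho=5w$, this is the radial Keller-Segel equation in $\rr^5$ with logistic damping $-\frac12\rho^2$. Liu, Wang and Zhou \cite{LWZ} obtained blow-up for such equations from profiles of the equation without diffusion. We need an exactly self-similar solution with diffusion. Second, we find one by shooting and counting intersections with the constant solution, a method used for the semilinear heat equation in \cite{Tr,BQ}. Third, we place the resulting singularity along a sphere in the commutative variables and correct the error. This follows the ideas of finite codimensional stability \cite{CRS} and of standing ring blow-up \cite{R}. The additional difficulty is that the linearized operator may have infinitely many unstable operator-valued directions. We leave only finitely many by imposing a symmetry which rotates commutative and noncommutative variables together.

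Blow-up has been studied for other relatives of the Navier-Stokes equation, including a model system of Plech\'a\v c and \v Sver\'ak \cite{PS}, complex solutions \cite{LS} and Tao's averaged equation \cite{Tao}. For the classical equation with a smooth force, see \cite{OAI,LR}. None of these results is used here.

\medskip
\noindent{\bf Notations.} We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if also $b\lesssim a$. Constants may depend on $d$ and $\theta$. Spaces of vector and tensor fields are denoted like the spaces of their entries. We put
$$(u\diamond v)_{ij}=\tfrac12(u_i\circ v_j+v_i\circ u_j),\qquad(\dv M)_i=\sum_j\partial_jM_{ji},$$
so that $S(u)=\dv(u\diamond u)$ when $\dv u=0$. For $\xi,\eta\in\rr^3$ we put $\xi\odot\eta=\frac12(\xi\eta^T+\eta\xi^T)$.

\section{Preliminaries}

\subsection{Quantum Euclidean spaces}\label{s21}
Let $\theta\ne0$ and write $d=k+2m$. An orthogonal change of coordinates, which preserves \eqref{ns}, turns $\theta$ into the direct sum of a $k\times k$ zero matrix and $m$ nonzero $2\times2$ blocks. The Stone-von Neumann theorem then gives (see \cite[Section 2]{M})
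$$\rd=L_\infty(\rr^k)\,\overline\otimes\,\mathcal B(L_2(\rr^m)),\qquad\tau_\theta=c_\theta\int_{\rr^k}\mathrm{Tr}.$$
Thus, for $q<\infty$, $L_q:=L_q(\rd)$ is $L_q(\rr^k;\mathfrak S_q)$, where $\mathfrak S_q$ is the Schatten class. We also use
$$Y_q:=L_q(\rr^k;\HS),\qquad\text{so that }Y_q\subset L_q\text{ for }2\le q\le\infty.$$
H\"older's inequality holds in both scales, because $\HS$ is a Banach algebra.

The derivations $\partial_1,\dots,\partial_k$ are the usual ones. The others are commutators with multiples of the position and momentum operators, so they preserve the class of finite matrices in the Hermite basis. Functions in $C_c^\infty(\rr^k)$ with values in matrices of a fixed finite size belong to $\mathcal S(\rd)$. The derivations generate the translations
$$(\alpha_hu)(x)=\mathsf W(h'')\,u(x+h')\,\mathsf W(h'')^*,\qquad h=(h',h'')\in\rr^k\times\rr^{2m},$$
where $\mathsf W$ is the strongly continuous family of Weyl unitaries. A Fourier multiplier with kernel $\kappa\in L_1(\rr^d)$ acts by $\kappa*u=\int\kappa(h)\alpha_{-h}u\,dh$. Its norm on $L_q$ and on $Y_q$ is at most $\|\kappa\|_1$.

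Let $N$ be the number operator on $L_2(\rr^m)$. Its eigenvalues $0,1,2,\dots$ have finite multiplicity, and
\begin{equation}\label{rot}
e^{\ii\vartheta N}\mathsf W(h'')e^{-\ii\vartheta N}=\mathsf W(\mathsf R''_\vartheta h''),
\end{equation}
where $\mathsf R''_\vartheta$ rotates each of the $m$ suitably oriented planes by the angle $\vartheta$.

\subsection{Estimates for the heat semigroup}
Let $\PP$ be the Leray projection, $H(t)=e^{t\Delta}$, $\cO(t)=H(t)\PP\dv$, and
$$B_{t_0}(u,v)(t)=\int_{t_0}^t\cO(t-s)(u\diamond v)(s)\,ds.$$
For $F=S$ the mild form of \eqref{ns} is $u=H(\cdot)u_0-B_0(u,u)$.

\begin{lemma}\label{heat}
Let $Z_q$ denote either $L_q$ or $Y_q$.
\begin{enumerate}
\item[\rm(i)] $H(t)$ is a contraction on $Z_q$, and for $1\le q\le r\le\infty$,
$$\|H(t)\|_{Z_q\to Z_r}+t^{\frac12}\|\cO(t)\|_{Z_q\to Z_r}\lesssim t^{-\frac k2(\frac1q-\frac1r)}.$$
\item[\rm(ii)] $\PP$ is bounded on $Z_q$ for $1<q<\infty$.
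\item[\rm(iii)] Let $I=[t_0,t_1]$, $q,r\in[2,\infty]$, $r>k$ and $a\in C(I;Z_r)$. Then $1+B_{t_0}(a,\cdot)$ is inverted on $C(I;Z_q)$ by its Neumann series. The inverse is bounded in terms of $|I|^{\frac12-\frac k{2r}}\|a\|_{C(I;Z_r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernels of $H(t)$ and $t^{1/2}\cO(t)$ are $L_1$-normalized dilates of fixed integrable functions. This gives (i) for $q=r$. The heat semigroup of $\rr^k$ is a factor of $H(t)$, and it maps $L_q(\rr^k;E)$ to $L_r(\rr^k;E)$ with the stated bound for every Banach space $E$. Since $\mathfrak S_q\subset\mathfrak S_r$ and $\cO(t)=H(t/2)\cO(t/2)$, (i) follows.

For $L_q$, (ii) is \cite[Lemma 7.2]{CHWW}. The Weyl transform identifies $Y_q$ with $L_q(\rr^k;L_2(\rr^{2m}))$ and $\alpha_h$ with ordinary translation. The Riesz transforms are bounded on this mixed norm space \cite{BCP}.

Finally, by (i), $B_{t_0}(a,\cdot)$ is a Volterra operator whose kernel has norm at most $C\|a\|(t-s)^{-\frac12-\frac k{2r}}$ on $Z_q$. This singularity is integrable, which gives (iii).
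\end{proof}

\section{A self-similar profile}

In this section we construct a solution of \eqref{scalar} of the form
\begin{equation}\label{ss}
w=|t|^{-1}W(r/\sqrt{|t|}),\qquad g=|t|^{-1}G(r/\sqrt{|t|}),\qquad t<0.
\end{equation}
With $\phi=W-\frac25$, the equation becomes
\begin{equation}\label{ode}
\phi''+D\phi'+\tfrac52W\phi=0,\qquad D=\frac4r+r\Big(G-\frac12\Big),\qquad G=\frac5{r^5}\int_0^rWs^4\,ds.
\end{equation}

\begin{prop}\label{profile}
Equation \eqref{ode} has a smooth even solution $W>0$ such that
\begin{equation}\label{decay}
W^{(j)}(r)=O(r^{-2-j})\quad\text{as }r\to\infty,\qquad j=0,1,2.
\end{equation}
\end{prop}

For $\Lambda>\frac25$, let $W$ be the solution with $W(0)=\Lambda$ and $W'(0)=0$. Near $r=0$ it is given by the contraction principle. It is smooth and even by elliptic regularity in $\rr^5$, and it depends continuously on $\Lambda$. Both $W$ and $\phi$ solve linear homogeneous equations of second order, so their zeros are simple.

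The solution continues as long as it is positive. Indeed, $E=\frac12W'^2+\frac56W^3-\frac12W^2$ then satisfies $E'=-DW'^2\le r(E+C)$. Let $Z(\Lambda)$ be the number of zeros of $\phi$ before the first zero of $W$, or on $(0,\infty)$ if $W$ never vanishes.

From $rG'=5(W-G)$ we get
\begin{equation}\label{Dprime}
D'=-\frac12-\frac4rD+\frac{12}{r^2}+5\phi.
\end{equation}
Where $\phi\ne0$, the function $y=-\phi'/\phi$ satisfies
\begin{equation}\label{ric}
y'=y^2-Dy+\tfrac52W.
\end{equation}

\subsection{Positive solutions}

\begin{lemma}\label{pos}
If $W>0$ on $[0,\infty)$ and $Z(\Lambda)<\infty$, then \eqref{decay} holds.
\end{lemma}

\begin{proof}
All statements below concern large $r$. There $\phi$ has a fixed sign, and $\phi''$ has the opposite sign at every critical point. So $\phi'$ also has a fixed sign.

Suppose $\phi>0$ and $\phi'>0$. Then $\psi=r\phi'$ satisfies $\psi'\le\frac r2\psi-cr$ for some $c>0$. If $\psi\le c$ at some point, then $\psi$ later becomes negative. Hence $\psi>c$ and $\phi\to\infty$. But then $D>0$ and $\phi''\le-\phi$, which contradicts $\phi'>0$.

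Suppose $\phi>0$ and $\phi'<0$. Then $y>0$ and $y'\ge1-Cry$, so $y\gtrsim1/r$ and $\phi\to0$. Hence $G\to\frac25$ and $D<0$. Now $y'\ge y^2+1$, which is impossible on a half-line.

Thus $0<W<\frac25$ and $D<0$. If $W'>0$, then $W''>0$ and $W$ is unbounded. So $W$ decreases to some $\ell\in[0,\frac25)$, and $G\to\ell$. The positive function $\nu=-rW'/W$ satisfies
\begin{equation}\label{nu}
\nu'=\frac{\nu^2-3\nu}r+r\Big[\Big(\frac12-G\Big)\nu-1+\frac52W\Big].
\end{equation}
Put $\nu_\infty=(1-\frac52\ell)/(\frac12-\ell)>0$ and fix $\eta>0$. If $\nu\ge\nu_\infty+\eta$ at a large $r$, then $\nu'\ge\nu^2/r$ from there on, and $\nu$ blows up. If $\nu\le\nu_\infty-\eta$ at a large $r$, then $\nu'\le-cr$ until $\nu$ vanishes. Therefore $\nu\to\nu_\infty$. This forces $\ell=0$, $\nu_\infty=2$, and $W,G=O(r^{-1})$.

Now \eqref{nu} reads $(\nu-2)'=\frac r2(\nu-2)+rf$, where $f=(\nu^2-3\nu)r^{-2}-G\nu+\frac52W$. Since $\nu$ is bounded,
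$$|\nu(r)-2|=\Big|\int_r^\infty e^{(r^2-s^2)/4}sf(s)\,ds\Big|\le2\sup_{s\ge r}|f(s)|.$$
This gives first $\nu-2=O(r^{-1})$, hence $W,G=O(r^{-2})$, and then $\nu-2=O(r^{-2})$. Finally $W'=-\nu W/r$, and
$$W''=W\big[4\nu r^{-2}+G\nu-\tfrac12(\nu-2)-\tfrac52W\big]=O(r^{-4}).\qedhere$$
\end{proof}

\subsection{Large initial values}

\begin{lemma}\label{large}
$Z(\Lambda)\le3$ for all sufficiently large $\Lambda$.
\end{lemma}

\begin{proof}
All limits are taken as $\Lambda\to\infty$. We shall see that $\phi$ stays positive until shortly before $D$ changes sign. There it crosses zero twice, and then it turns down for good.

{\bf Step 1. (The radius where $G=2$ is large)} By Lemma \ref{pos}, $\phi$ has a first zero $r_1$. On $(0,r_1]$ we have $W'<0$ by \eqref{ode}, so $W<G$ and $G'<0$. Differentiation verifies the identities
\begin{align}
r^4\big[\phi'+r(G-\tfrac12)\phi\big]&=\frac52\int_0^r(W-1)(W-\tfrac25)s^4\,ds,\label{mass}\\
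r^4\big[WW'+\tfrac r2(G-\tfrac12)W^2\big]&=\int_0^r(W'^2-\tfrac14W^2)s^4\,ds.\label{energy}
\end{align}
By Jensen's inequality, \eqref{mass} implies
\begin{equation}\label{jensen}
\phi'+r(G-\tfrac12)\phi\ge\tfrac r2(G-1)(G-\tfrac25).
\end{equation}
In particular $G(r_1)<1$, so $G(R_0)=2$ for some $R_0<r_1$. At $r=R_0$, \eqref{mass} gives $\int_0^{R_0}W^2s^4\,ds\lesssim R_0^5$. Then \eqref{energy} gives $\int_0^{R_0}W'^2s^4\,ds\lesssim R_0^5$.

On the other hand, $\Lambda^{-1}W(\Lambda^{-1/2}\,\cdot)$ converges in $C^1$ on a fixed interval $[0,\delta]$. The limit has value $1$ and second derivative $-\frac12$ at the origin. For small $\delta$, it follows that $R_0\ge\delta\Lambda^{-1/2}$ and $\int_0^{R_0}W'^2s^4\,ds\gtrsim\Lambda^{1/2}$. Therefore $R_0\to\infty$.

{\bf Step 2. (The region where $D$ is large)} On $[R_0,r_1]$ we have $\frac25\le W\le G\le2$. Hence $D'=-4r^{-2}-\frac12+5W-4G$ satisfies $|D'|\le8$. By \eqref{jensen}, $y(R_0)\le R_0<\frac23D(R_0)$. At a point where $y=\frac23D$ and $D\ge30$, \eqref{ric} gives
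$$(y-\tfrac23D)'\le-\tfrac29D^2+5+\tfrac{16}3<0.$$
So $y<\frac23D$ as long as $D\ge30$. Since $y\to\infty$ at $r_1$, there is a first $R_1\in(R_0,r_1)$ with $D(R_1)=30$. The bound on $D'$ gives $R_1-R_0\gtrsim R_0$, and hence $R_1-R_0\gtrsim R_1$.

On $[R_0,R_1]$ we have $y'\le-\frac13Dy+5\le-\frac16Dy$ wherever $y\ge1$. Since $D\ge R_0$ on $[R_0,R_0+1]$, we obtain
\begin{equation}\label{left}
0<-\phi'\le\phi\qquad\text{on }[R_0+1,R_1].
\end{equation}
Next put $\bar D=30+8(R_1-r)\ge D$. Then $1/\bar D\le y+y'/\bar D$, and an integration by parts gives
$$\int_{R_0}^{R_1}y\,dr\ge\int_{R_0}^{R_1}\frac{dr}{\bar D}-\frac1{30}\longrightarrow\infty.$$
Thus $\eps:=\phi(R_1)\to0$.

{\bf Step 3. (Two zeros)} Put
$$R=R_1+60,\qquad x=r-R,\qquad\sigma=\max(\eps,R^{-2}),\qquad L=|\log\sigma|^{2/3},$$
and regard all functions as functions of $x$. Then $L\to\infty$, $L=o(R)$ and $\eps e^L\to0$. In particular \eqref{left} holds on $[-L,-60]$.

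By \eqref{ode}, \eqref{Dprime} and continuous dependence, $D\to-x/2$ locally uniformly. Along subsequences, $\phi/\eps$ converges in $C^3_{\rm loc}(\rr)$ to a solution of
$$h''-\tfrac x2h'+h=0,\qquad h(-60)=1,\qquad|h'|\le h\ \text{ on }(-\infty,-60].$$
One solution of this equation is $x^2-2$, and every independent solution grows like $|x|^{-3}e^{x^2/4}$ at $-\infty$. So $h=c(x^2-2)$ with $c=(60^2-2)^{-1}$, and the whole family converges. Hence $\phi$ has exactly two zeros in $x\le60$.

Let $x_1\le L$ be maximal such that $|\phi'|\le\phi$ on $[60,x_1]$. Then $\phi>0$ on this interval. Since $|h'|<h$ on $[60,\infty)$, we have $x_1\to\infty$. On $I=[-L,x_1]$ we have $|\phi|+|\phi'|\lesssim\eps e^{|x|}=o(1)$. By \eqref{Dprime} and \eqref{ode}, uniformly on $I$,
\begin{equation}\label{dom}
D'=-\tfrac12+o(1),\qquad|\phi^{(j)}|\lesssim\eps e^{2|x|}\quad(j\le3).
\end{equation}
So the weight $\omega(x)=\exp\int_0^x(D+16/r)$ converges to $e^{-x^2/4}$ and satisfies $\omega\lesssim e^{-x^2/5}$ on $I$.

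{\bf Step 4. ($\phi$ turns down)} Put $\phi_1=r^{-4}\phi'$ and $\phi_2=r^{-4}\phi_1'$. Differentiating \eqref{ode} twice and using \eqref{Dprime} each time, we find
\begin{gather}
\phi_1''+\Big(D+\frac8r\Big)\phi_1'+\Big(\frac12+\frac{24}{r^2}+10\phi\Big)\phi_1=0,\nonumber\\
\phi_2''+\Big(D+\frac{16}r\Big)\phi_2'+\Big(\frac{72}{r^2}+15\phi\Big)\phi_2+10\phi_1^2-\frac{48}{r^7}\phi_1=0.\label{key}
\end{gather}
Multiply \eqref{key} by $R^8\eps^{-1}\omega$ and integrate over $I$. We have $R^4\phi_1/\eps\to h'$ and $R^8\phi_2/\eps\to2c$. So \eqref{dom} and dominated convergence give
$$-\frac{R^8}\eps\big[\omega\phi_2'\big]_{-L}^{x_1}=\int_\rr\Big(\frac{144c}{R^2}+30c\,\eps h+10\eps h'^2\Big)e^{-x^2/4}\,dx+o(\sigma).$$
Since $\int he^{-x^2/4}dx=0$, the right side is at least $c_0\sigma$ for some $c_0>0$. A boundary term at $x=\pm L$ is $O(e^{2L-L^2/5})=o(\sigma)$. Therefore $x_1<L$ and $\phi_2'(x_1)<0$.

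By maximality, $\phi'=\pm\phi$ at $x_1$. Also $D(x_1)\to-\infty$. If $\phi'=\phi$ there, then \eqref{ode} gives $\phi''=(|D|+O(1))\phi$ and $\phi'''=(D^2+O(|D|))\phi$. This implies
$$r^8\phi_2'=\phi'''-12r^{-1}\phi''+36r^{-2}\phi'>0,$$
a contradiction. So $\phi'=-\phi<0$ at $x_1$.

{\bf Step 5. (At most one more zero)} The inequalities $D<-2$ and $\phi'<\min(0,\phi)$ hold at $x_1$. We claim that they persist as long as $W>0$. Up to a first point of failure, $\phi$ decreases, so $\phi\le o(1)$. At that point $\phi$ and $\phi'$ do not both vanish, which leaves three cases.
\begin{itemize}
\item If $D=-2$, then $D'<0$ by \eqref{Dprime}.
\item If $\phi'=0<\phi$, then $\phi''<0$.
\item If $\phi'=\phi<0$, then $(\phi'-\phi)'=(-D-1-\frac52W)\phi<0$.
\end{itemize}
None can occur at a first point of failure. So $\phi$ decreases after $x_1$ while $W>0$, and $Z(\Lambda)\le3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
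As $\Lambda\searrow\frac25$, the function $\phi/(\Lambda-\frac25)$ converges locally uniformly to the regular solution of $h''+(\frac4r-\frac r{10})h'+h=0$. This is a multiple of the Laguerre polynomial $L_5^{(3/2)}(r^2/20)$, which has five simple positive zeros. Thus $Z(\Lambda)\ge5$ for $\Lambda$ near $\frac25$.

By Lemma \ref{large}, $\Lambda_*=\inf\{\Lambda>\frac25:Z(\Lambda)\le3\}$ lies in $(\frac25,\infty)$. The set $\{Z\ge4\}$ is open, so $Z(\Lambda_*)\le3$. If the solution for $\Lambda_*$ had a zero, then $Z$ would be constant near $\Lambda_*$, because the zeros of $W$ and $\phi$ are simple. This contradicts the definition of $\Lambda_*$. So that solution is positive, and Lemma \ref{pos} applies.
\end{proof}

\section{The proof of Theorem \ref{leray}}\label{s4}

Let $r=|z|$, $n=z/r$ and $Q=nn^T$. For a smooth radial function $g$ on $\rr^3$, put $a=g+\frac r3g'$ and $w=g+\frac r5g'$, and define
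$$\Omega[g]_{ji}=\frac g3\,(z_j\,e_i\odot z-z_i\,e_j\odot z),\qquad V[g]=\dv\Omega[g].$$
Since $\Omega[g]$ is antisymmetric in $i,j$, the field $V[g]$ is divergence free. Explicitly,
$$V[g]_i=a\,e_i\odot z+(g-a)z_iQ-\tfrac g3z_iI.$$
Both fields are $O(3)$-equivariant, where $O(3)$ acts on $z$, on the indices $i,j$, and on matrices by conjugation. The entries of $\Omega[1]$ are harmonic quadratic forms, so $\Delta V[g]=V[g''+\frac6rg']$. Replacing $g$ by $g''+\frac6rg'$ replaces $w$ by $w''+\frac4rw'$.

Below, $s$ and $s'$ denote unit vectors orthogonal to $n$. For a field $M$ with components $M_n=\alpha Q+\gamma I$ and $M_s=\beta\,s\odot n$, where $\alpha,\beta,\gamma$ are radial, put
$$\cC(M)=(r\beta)'-2\alpha.$$
The gradient of $\pi_1(r)Q+\pi_0(r)I$ has $\alpha=\pi_1'$, $\beta=2\pi_1/r$ and $\gamma=\pi_0'$. Hence $M$ is curl free if $\cC(M)=0$.

\begin{lemma}\label{algebra}
The fields $V[g]$ and $S(V[g])$ have the above form, and
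$$\cC(V[g])=\tfrac53r^2w',\qquad\cC(S(V[g]))=\tfrac5{18}r^2\big(rgw'+\tfrac52w^2\big)'.$$
\end{lemma}

\begin{proof}
Write $V=V[g]$. We have $V_n=rg(Q-\frac13I)$ and $V_s=ra\,s\odot n$. So $\cC(V)=(r^2a)'-2rg=\frac53r^2w'$. In the Cartesian frame adapted to a given point,
\begin{align*}
\partial_nV_n&=(rg)'(Q-\tfrac13I),&\partial_{s'}V_n&=(2g-a)\,s'\odot n,\\
\partial_nV_s&=(ra)'\,s\odot n,&\partial_{s'}V_s&=a\,s\odot s'+(s\cdot s')\big((g-a)Q-\tfrac g3I\big).
\end{align*}
We have $Q\circ(s\odot n)=\frac12s\odot n$. Summing over an orthonormal basis $\{s'\}$ of $n^\perp$, we also have
$$\sum_{s'}(s'\odot n)^2=\tfrac14(I+Q),\qquad\sum_{s'}(s'\odot n)\circ(s\odot s')=\tfrac34\,s\odot n.$$
It follows that $S(V)$ has the required form, with
$$\alpha=\tfrac13rg(rg)'+\tfrac14ra(2g-a),\qquad\beta=\tfrac16rg(ra)'+ra\big(\tfrac a4+\tfrac g6\big).$$
Let a dot denote $r\partial_r$. Substituting $a=g+\frac13\dot g$ gives
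$$\cC(S(V))=r^2\big(\tfrac{25}{36}g^2+\tfrac59g\dot g+\tfrac1{18}g\ddot g+\tfrac1{36}\dot g^2\big)'=\tfrac5{18}r^2\big(g\dot w+\tfrac52w^2\big)'.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{leray}]
Take $g,w$ from \eqref{ss} and Proposition \ref{profile}. Put $\Omega=\Omega[-6g]$ and $V=V[-6g]$. Then $V$ is smooth, nonzero and self-similar. By Lemma \ref{algebra} and \eqref{scalar}, the field $M=\partial_tV-\Delta V+S(V)$ satisfies
$$\cC(M)=-10r^2\partial_r\big(\partial_tw-w''-\tfrac4rw'-rgw'-\tfrac52w^2\big)=0.$$
So $M$ is curl free.

By \eqref{decay}, $G^{(j)}=O(r^{-2-j})$ for $j\le3$. By \eqref{ode}, $W+\frac r2W'=O(r^{-4})$. The function $G+\frac r2G'$ is the average of $W+\frac r2W'$ with weight $s^4$. Hence it is $O(r^{-4})$, and its derivative is $O(r^{-5})$. With $\varrho=|z|+\sqrt{|t|}$, these bounds give
\begin{equation}\label{bounds}
|\nabla^j\Omega|\lesssim\varrho^{-j}\quad(j\le3),\qquad|\nabla^j\partial_t\Omega|\lesssim\varrho^{-2-j}\quad(j\le1).
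\end{equation}
Thus $|V|\lesssim\varrho^{-1}$ and $|M|\lesssim\varrho^{-3}$. Integrating from infinity, we get $M=-\nabla\Pi$ with $\Pi$ smooth, equivariant and $|\Pi|\lesssim\varrho^{-2}$.
\end{proof}

\section{An approximate solution and its linearization}

In this section $k\ge3$, $m\ge1$ and $p=d+2$.

\subsection{The symmetry class}
Let $P$ be the projection onto the span of three eigenvectors of $N$ with eigenvalues $0,1,2$. The rotation $\mathsf R_\vartheta$ of $\rr^3$ about the third axis has eigenvalues $e^{-\ii\vartheta},1,e^{\ii\vartheta}$. So we may identify the range of $P$ unitarily with $\mathbb C^3$ in such a way that $e^{\ii\vartheta N}$ acts on it as $e^{\ii\vartheta}\mathsf R_\vartheta$. Every $b\in\mathrm{Sym}_3$ then becomes a self-adjoint operator $b=PbP$.

We regard $\rr^3$ as a subspace of $\rr^k$. Let $\mathsf R_\vartheta$ also denote the rotation of $\rr^k$ in the $(x_1,x_2)$-plane, and put $\mathsf O_\vartheta=\mathsf R_\vartheta\oplus\mathsf R_\vartheta''\in SO(d)$. We call a self-adjoint vector field $u$ \emph{symmetric} if
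\begin{equation}\label{sym}
e^{\ii\vartheta N}u(x)e^{-\ii\vartheta N}=\mathsf O_\vartheta^{-1}u(\mathsf R_\vartheta x)\qquad\text{for all }\vartheta,
\end{equation}
and if $u$ is equivariant under $O(k-2)$. The latter group acts on $\bar x=(x_3,\dots,x_k)$ and on the components $(u_3,\dots,u_k)$, and trivially on operators. Symmetric scalar and tensor fields are defined likewise. By \eqref{rot}, the operations $\nabla$, $\dv$, $H(t)$, $\PP$ and $\diamond$ preserve symmetry. Let $Y\subset Y_p$ be the real Banach space of symmetric vector fields.

An $O(k-2)$-equivariant vector field is determined by its restriction to the half-space $\{x\in\rr^3:x_3>0\}$, where its components $4,\dots,k$ vanish. Conversely, take a field on this half-space whose entries with an index in $\{4,\dots,k\}$ vanish. It \emph{extends} equivariantly: replace $x_3$ by $|\bar x|$, and replace $e_3$ by $\bar x/|\bar x|$ in the vector or tensor slots.

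\subsection{The approximate solution}
Let $\Omega,V,\Pi$ be as in Section \ref{s4}, with all entries having an index larger than $3$ set to zero. Take a smooth radial $\chi$ equal to $1$ for $|z|\le\frac14$ and to $0$ for $|z|\ge\frac12$. Let $\widetilde\Omega$ and $\widetilde\Pi$ be the extensions of the fields equal to $\chi\Omega(t,z)$ and $\chi\Pi(t,z)$ at $x=e_3+z$. For $-1\le t<0$ put
$$U=\dv\widetilde\Omega,\qquad\cR=\partial_tU-\Delta U+\dv(U\diamond U)+\nabla\widetilde\Pi,$$
where the derivatives are those of $\rd$. These are symmetric Schwartz fields, and $\dv U=0$.

\begin{lemma}\label{approx}
We have $U=PUP$ and $U(t,e_3+z)=V(t,z)+O(1)$ for $z_3>-1$. Moreover $\|\cR(t)\|_{Y_p}\lesssim|t|^{-1+\frac3{2p}}$.
\end{lemma}

\begin{proof}
At $x=e_3+z$ we have
$$U_i=\sum_{j\le3}\partial_j(\chi\Omega_{ji})+\frac{k-3}{1+z_3}\chi\Omega_{3i}.$$
For $|z|\ge\frac12$ we have $U=\cR=0$ and $V=O(1)$. For $|z|\le\frac12$, \eqref{bounds} gives $|\nabla_z^j(U-V)|\lesssim\varrho^{-j}$ for $j\le2$, and $|\partial_t(U-V)|\lesssim\varrho^{-2}$.

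Let $M=PMP$ be an extended field, and let $j>3$. At the same points, $|\partial_jM|\lesssim|M|$ and $|\partial_j^2M|\lesssim|M|+|\nabla_zM|$. For $j\le k$ this is the chain rule. For $j>k$ it holds because $M$ takes values in a fixed space of finite matrices. Therefore $\cR$ differs by $O(\varrho^{-2})$ from the left side of the equation in Theorem \ref{leray}, which is zero. Finally $\|\varrho^{-2}\|_{L_p(\rr^3)}=C|t|^{-1+\frac3{2p}}$.
\end{proof}

\subsection{Rescaling}
Let $X$ be the space of $d$-tuples of self-adjoint $f_i\in L_p(\rr^3;\HS)$ which satisfy \eqref{sym} and $f_4=\dots=f_k=0$. It is reflexive. For $\lambda\ge1$ define
$$(J_\lambda u)(\zeta)=\big(|S^{k-3}|\,\lambda^{-3}(1+\zeta_3/\lambda)^{k-3}\big)^{1/p}\,u(e_3+\zeta/\lambda)\quad\text{if }\zeta_3>-\lambda,$$
and $(J_\lambda u)(\zeta)=0$ otherwise. Then $J_\lambda:Y\to X$ is an isometry. Let $I_\lambda:X\to Y$ restrict to $\zeta_3>-\lambda$, invert this formula and extend. It is a contraction, and $I_\lambda J_\lambda=1$. The same formulas apply to fields which do not satisfy \eqref{sym}, and we also apply $I_\lambda$ to tensor fields.

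We write $H_\infty$, $\PP_\infty$, $\dv_\infty$ and $\cO_\infty$ for the operators on fields over $\rr^3$ obtained by setting $\partial_4=\dots=\partial_d=0$.

\begin{lemma}\label{strong}
For $t>0$, as $\lambda\to\infty$, we have strong convergence
$$H_\lambda(t):=J_\lambda H(\lambda^{-2}t)I_\lambda\to H_\infty(t),\qquad\cO_\lambda(t):=\lambda^{-1}J_\lambda\cO(\lambda^{-2}t)I_\lambda\to\cO_\infty(t).$$
If $f_\lambda\to f$ weakly in $X$, then $H_\lambda(t)f_\lambda\to H_\infty(t)f$ weakly.
\end{lemma}

\begin{proof}
Both operators have the form $f\mapsto J_\lambda\int\kappa(h)\alpha_{-h/\lambda}I_\lambda f\,dh$, with a fixed $O(d)$-covariant kernel $\kappa\in L_1(\rr^d)$. Their norms are at most $\|\kappa\|_1$. After a radial truncation of $\kappa$ and by density, we may assume that $\kappa$ has compact support and that $f$ is continuous with compact support.

Then the images are supported in a fixed ball. For bounded $\zeta$ and $h$, the point $x=e_3+(\zeta-h')/\lambda$ satisfies
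$$\lambda(x_1,x_2,|\bar x|-1)\to\zeta-(h_1,h_2,h_3),\qquad\bar x/|\bar x|\to e_3$$
uniformly. Conjugation by $\mathsf W(-h''/\lambda)$ tends to the identity uniformly on the compact range of $f$. So the images converge uniformly to $\int\kappa(h)f(\zeta-(h_1,h_2,h_3))\,dh$. This operator has symbol $\hat\kappa(\xi_1,\xi_2,\xi_3,0)$, as required.

The adjoint of $H_\lambda(t)$ is the same operator built with $p'$ in place of $p$. It also converges strongly, which gives the last assertion.
\end{proof}

\subsection{The linearized equation}
Let $\mathcal U(t,s)$ be the propagator on $Y$ of
$$\partial_tv=\Delta v-2\PP\dv(U\diamond v).$$
Let $\mathcal U_\infty(t,s)$ be the propagator on $X$ of the same equation with $V$ in place of $U$ and $\partial_4=\dots=\partial_d=0$. For $\mu>1$, the dilation $\delta_\mu f=\mu^{-3/p}f(\cdot/\mu)$ is an isometry of $X$, and $J_{\lambda\mu}=\delta_\mu J_\lambda$. Put
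$$\cT_\lambda(\mu)=J_{\lambda\mu}\,\mathcal U\big(-(\lambda\mu)^{-2},-\lambda^{-2}\big)I_\lambda,\qquad\cT(\mu)=\delta_\mu\,\mathcal U_\infty(-\mu^{-2},-1).$$
Since $V$ is self-similar, $\cT(2^n)=\cT(2)^n$.

\begin{prop}\label{linear}
For each $\mu>1$, the operator $\cT(\mu)$ is the sum of an operator of norm at most $1$ and a compact operator. Moreover
$$\limsup_{\lambda\to\infty}\|\cT_\lambda(\mu)-\cT(\mu)\|\le2.$$
\end{prop}

The point of the last bound is that it does not depend on $\mu$.

\begin{proof}
Put $U_\lambda(s,\zeta)=\lambda^{-1}U(\lambda^{-2}s,e_3+\zeta/\lambda)1_{\{\zeta_3>-\lambda\}}$ and $U_\infty=V$. By Lemma \ref{approx}, $U_\lambda\to V$ uniformly. For $\lambda\le\infty$ and $-1<s<t\le-\mu^{-2}$, put
$$\cL_\lambda(t,s)f=-2\cO_\lambda(t-s)(U_\lambda(s)\diamond f).$$
Then $\|\cL_\lambda(t,s)\|\le C_\mu(t-s)^{-1/2}$, and $\cL_\lambda\to\cL_\infty$ strongly. Iterating Duhamel's formula gives $\cT_\lambda(\mu)=\delta_\mu H_\lambda(1-\mu^{-2})+\delta_\mu K_\lambda$, where
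$$K_\lambda=\sum_{n\ge1}\ \int_{-1<s_1<\dots<s_n<-\mu^{-2}}\cL_\lambda(-\mu^{-2},s_n)\cdots\cL_\lambda(s_2,s_1)H_\lambda(s_1+1)\,ds.$$
For $\lambda=\infty$ this formula gives $\cT(\mu)$. The heat terms have norm at most $1$. So it suffices to show that $K_\infty$ is compact and that $\|K_\lambda-K_\infty\|\to0$. Since $X$ is reflexive, both follow from the implication
\begin{equation}\label{cc}
\lambda_j\to\infty,\quad f_j\to f\text{ weakly}\quad\Longrightarrow\quad K_{\lambda_j}f_j\to K_\infty f\text{ in norm},
\end{equation}
where $\lambda_j=\infty$ is allowed.

Fix $s\in(-1,-\mu^{-2})$ and a ball $B\subset\rr^3$ centred at the origin. By Lemma \ref{strong},
$$F_j=H_{\lambda_j}(s+1)f_j-H_\infty(s+1)f$$
tends to zero weakly. Since $\|\nabla H(t)\|_{Y_p\to Y_p}\lesssim t^{-1/2}$, the sequence $F_j$ is bounded in $W^1_p(B;\HS)$ for large $j$. Differentiating \eqref{sym} at $\vartheta=0$, we see that $[N,F_j]$ is bounded in $L_p(B;\HS)$. Hence so is
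$$PF_jN=NPF_j-P[N,F_j].$$
It follows that $\|PF_j1_{\{N>n\}}\|_{L_p(B;\HS)}\lesssim1/n$ uniformly in $j$. The matrix $PF_j1_{\{N\le n\}}$ has finitely many entries, and each tends to zero in $L_p(B)$ by Rellich's theorem. Thus $PF_j$ and its adjoint $F_jP$ tend to zero in $L_p(B;\HS)$.

Since $V=PVP$ and $V$ decays at infinity, we get $U_{\lambda_j}(s)\diamond F_j\to0$ in $L_p(\rr^3;\HS)$. Therefore
$$\cL_{\lambda_j}(t,s)H_{\lambda_j}(s+1)f_j\to\cL_\infty(t,s)H_\infty(s+1)f\quad\text{in norm}.$$
The other factors in $K_{\lambda_j}$ converge strongly. Dominated convergence now gives \eqref{cc}.
\end{proof}

By Proposition \ref{linear}, the spectrum of $\cT(2)$ outside the closed unit disc consists of isolated eigenvalues of finite multiplicity. Fix
\begin{equation}\label{beta}
0<\beta<1-\frac kp
\end{equation}
such that $\cT_0=2^{-\beta}\cT(2)$ has no spectrum on the unit circle. Let $\pi^s$ and $\pi^u$ be its spectral projections for the inside and the outside of that circle. They are real, $X^u=\pi^uX$ has finite dimension, and
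$$C_0:=\sum_{j\ge0}\|\cT_0^j\pi^s\|+\sum_{j\ge1}\|\cT_0^{-j}\pi^u\|<\infty.$$

\begin{lemma}\label{data}
Let $\eta>0$. For large $\lambda$ there is a linear map $\iota_\lambda:X^u\to Y$, with values in divergence free Schwartz fields, such that $\|J_\lambda\iota_\lambda f-f\|\le\eta\|f\|$.
\end{lemma}

\begin{proof}
The projection $1-\PP_\infty$ annihilates $\cO_\infty$ and commutes with $H_\infty$ and $\delta_\mu$. Hence $\|(1-\PP_\infty)\cT_0^n\|\lesssim1$. Writing $f=\cT_0^n\cT_0^{-n}f$ and letting $n\to\infty$, we get $f=\PP_\infty f$ for $f\in X^u$.

Approximate such an $f$ by a self-adjoint field with values in finite matrices and Fourier transform in $C_c^\infty(\rr^3\setminus\{0\})$, and apply $\PP_\infty$. The resulting field $\tilde f$ equals $\dv_\infty\Theta$ for the antisymmetric Schwartz tensor $\Theta_{ji}=\Delta^{-1}(\partial_j\tilde f_i-\partial_i\tilde f_j)$, where $\partial_j=0$ for $j>3$. Truncate $\Theta$ smoothly and average it over the rotations in \eqref{sym}. Then $\dv_\infty\Theta$ is still as close to $f$ as we wish.

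For large $\lambda$, the field $\lambda^{-1}\dv I_\lambda\Theta$ is symmetric, Schwartz and divergence free. Its image under $J_\lambda$ is $\dv_\infty\Theta+O(\lambda^{-1})$. We define $\iota_\lambda$ in this way on a basis of $X^u$.
\end{proof}

\section{The proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Part (i).} Let $k\le2$, and suppose that $T=T_{u_0}<\infty$. By uniqueness, $u$ is self-adjoint.

{\bf Step 1. (Splitting)} Fix $t_1\in(0,T)$. Let $b_1$ be the Leray projection of a self-adjoint Schwartz field close to $u(t_1)$ in $L_d$. Then $u(t_1)-b_1$ is smooth and small in $L_d$. By Theorem A it is the value at $t_1$ of a global self-adjoint solution $a$. We have $a\in C([t_1,T];L_d\cap L_\infty)$. Near $t_1$ this follows from the contraction principle in that space and uniqueness, and later it follows from Theorem A.

The difference $b=u-a$ satisfies
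$$b+B_{t_1}(u+a,b)=H(\cdot-t_1)b_1.$$
Apply Lemma \ref{heat}(iii) with $r=\infty$, for $q=d$ and for $q=2$. The Neumann series is the same in both cases, so $b\in C([t_1,T);L_2)$.

{\bf Step 2. (Energy estimate)} The field $b$ solves the Stokes equation with force $-\dv M$, where $M=2a\diamond b+b\diamond b\in C([t_1,T);L_2)$. By Plancherel's theorem, $b\in L_2^{\rm loc}([t_1,T);H^1)$ and
$$\frac12\frac d{dt}\|b\|_{L_2}^2+\|\nabla b\|_{L_2}^2=\sum_{i,j}\tau_\theta(M_{ji}\partial_jb_i).$$
The cubic part equals $\frac12\sum_{i,j}\tau_\theta(b_j\partial_j(b_i^2))=0$. The rest is at most $C\|a\|_{L_\infty}\|b\|_{L_2}\|\nabla b\|_{L_2}$. Gronwall's lemma gives $b\in L_\infty(t_1,T;L_2)\cap L_2(t_1,T;H^1)$.

Since $k\le2$, Ladyzhenskaya's inequality for the scalar function $x\mapsto\|b(x)\|_{\HS}$ on $\rr^k$ yields
$$\|b\|_{L_4}^4\lesssim\|b\|_{Y_4}^4\lesssim\|b\|_{L_2}^2\|b\|_{H^1}^2.$$
Hence $b\in L_4(t_1,T;L_4)$.

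{\bf Step 3. (Continuation)} Let $p=d+2$ and $t_1<t_2<t<T$. By Lemma \ref{heat}(i),
$$\|u(t)\|_{L_p}\le\|u(t_2)\|_{L_p}+C\int_{t_2}^t(t-s)^{-\frac34}\gamma(s)\|u(s)\|_{L_p}\,ds,$$
where $\gamma=\|a\|_{L_\infty}+\|b\|_{L_4}\in L_4(t_1,T)$. The Hardy-Littlewood-Sobolev and H\"older inequalities give
$$\|u\|_{L_p(t_2,t;L_p)}\le T^{\frac1p}\|u(t_2)\|_{L_p}+C\|\gamma\|_{L_4(t_2,T)}\|u\|_{L_p(t_2,t;L_p)}.$$
For $t_2$ close to $T$ the last term can be absorbed. Thus $u\in L_p(0,T;L_p)$, which contradicts Theorem A.

\medskip
{\bf Part (ii).} Let $k\ge3$ and $p=d+2$. Fix $\mu=2^n$ with $\mu^{-\beta}\le(16C_0)^{-1}$, and put $\mathbf T=\cT_0^n=\mu^{-\beta}\cT(\mu)$. For a large $\lambda$, put $\lambda_j=\lambda\mu^j$ and $t_j=-\lambda_j^{-2}$. We look for a solution $u=U+v$ on $[t_0,0)$. On $[t_j,t_{j+1}]$ the equation for $v$ is
\begin{equation}\label{veq}
v+2B_{t_j}(U,v)=H(t-t_j)v(t_j)-B_{t_j}(v,v)-\int_{t_j}^tH(t-s)\PP\cR(s)\,ds.
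\end{equation}
Constants below may depend on $\mu$, but not on $j$ or $\lambda$.

{\bf Step 1. (One time interval)} We work in $C([t_j,t_{j+1}];Y)$. Since $\|U(t)\|_{Y_\infty}\lesssim|t|^{-1/2}$, Lemma \ref{heat}(iii) inverts the left side of \eqref{veq} with a uniform bound. By Lemmas \ref{heat} and \ref{approx}, the last term is $O(1)$, and
$$\|B_{t_j}(v,v')\|\lesssim\lambda_j^{-1+\frac kp}\|v\|\|v'\|.$$
Take $v(t_j)=\lambda_j^\beta I_{\lambda_j}f$ with $\|f\|_X\le2$. By \eqref{beta} and the contraction principle, for large $\lambda$ equation \eqref{veq} has a solution with $\|v\|\lesssim\lambda_j^\beta$. Put
$$\Phi_j(f)=\lambda_{j+1}^{-\beta}J_{\lambda_{j+1}}v(t_{j+1}).$$
By the same estimates, $\Phi_j(0)=O(\lambda^{-\beta})$, and $\Phi_j-\mu^{-\beta}\cT_{\lambda_j}(\mu)$ has Lipschitz constant $O(\lambda^{\beta-1+k/p})$. By Proposition \ref{linear} and the choice of $\mu$, for large $\lambda$ every $\Phi_j-\mathbf T$ has Lipschitz constant at most $(4C_0)^{-1}$.

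{\bf Step 2. (A bounded orbit)} Put $\cN_j=\Phi_j-\mathbf T$ for $j\ge1$. For $f\in X^u$ put $\cN_0(f)=\Phi_0(J_\lambda\iota_\lambda f)-\mathbf Tf$, where $\iota_\lambda$ comes from Lemma \ref{data} with a small $\eta$. For large $\lambda$, every $\cN_j$ has Lipschitz constant at most $(2C_0)^{-1}$ on the unit ball, and $\|\cN_j(0)\|\le(2C_0)^{-1}$.

Consider the sequences $(f_j)_{j\geq0}$ in the unit ball of $X$ with $f_0\in X^u$, with the supremum metric. The right side of the Lyapunov-Perron equation
$$f_j=\sum_{i<j}\mathbf T^{j-1-i}\pi^s\cN_i(f_i)-\sum_{i\ge j}\mathbf T^{j-1-i}\pi^u\cN_i(f_i)$$
maps this set to itself with Lipschitz constant at most $\frac12$. Its fixed point satisfies $f_{j+1}=\mathbf Tf_j+\cN_j(f_j)$.

Since $I_{\lambda_j}J_{\lambda_j}=1$, the corresponding solutions of \eqref{veq} fit together to a function $v\in C([t_0,0);Y)$ with
\begin{equation}\label{vbound}
v(t_0)=\lambda^\beta\iota_\lambda f_0,\qquad\|v(t)\|_{Y_p}\lesssim|t|^{-\beta/2}.
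\end{equation}
Thus $u_0=U(t_0)+v(t_0)$ is self-adjoint, divergence free and Schwartz. The field $u=U+v$ satisfies $u+B_{t_0}(u,u)=H(\cdot-t_0)u_0$. Lemma \ref{heat}(iii) with $a=u$ and $r=p$ shows that
$$u\in C([t_0,0);Y_q)\subset C([t_0,0);L_q),\qquad2\le q\le\infty.$$
Hence $u(t_0+\cdot)$ is the solution of Theorem A, and $T_{u_0}\ge|t_0|$.

{\bf Step 3. (Blow-up)} For $t$ near $0$, put $M=\sup_{2t<s\le t}(s-2t)^{\frac k{2p}}\|v(s)\|_{Y_\infty}$, which is finite. Write \eqref{veq} with initial time $2t$. Lemmas \ref{heat} and \ref{approx} and \eqref{vbound} give
$$M\lesssim|t|^{-\frac\beta2}+|t|^{\frac12(1-\frac kp-\beta)}M.$$
By \eqref{beta}, $\|v(t)\|_{Y_\infty}\lesssim|t|^{-\frac\beta2-\frac k{2p}}=o(|t|^{-1/2})$. By Lemma \ref{approx}, $\|U(t)\|_{L_\infty}\sim|t|^{-1/2}$. Therefore $\|u(t)\|_{L_\infty}\sim|t|^{-1/2}$ as $t\nearrow0$, and $T_{u_0}=|t_0|$.
\end{proof}

\section{The proof of Theorem \ref{asym}}

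\begin{proof}[Proof of Theorem \ref{asym}]
Here $k=0$ and $m=1$. We may write $\partial_1=\ii c[\mathsf p,\cdot]$ and $\partial_2=-\ii c[\mathsf q,\cdot]$, where $\mathsf q,\mathsf p$ are position and momentum and $c>0$. Let $f\in H^4(\rr^2_\theta)$ be self-adjoint and diagonal in the Hermite basis. Put $u=\ii\nabla^\perp f$, where $\nabla^\perp=(-\partial_2,\partial_1)$.

By \eqref{rot}, the operator $\partial_1S(u)_2-\partial_2S(u)_1$ commutes with $N$, so it is diagonal. Transposition in the Hermite basis fixes $f$, preserves $\circ$, commutes with $\partial_1$ and anticommutes with $\partial_2$. Hence it changes the sign of this diagonal operator, which must vanish. Thus $\PP S(u)=0$, and
$$\PP A(u)=\tfrac12\nabla^\perp[u_1,u_2]=-\tfrac12\nabla^\perp[\partial_1f,\partial_2f].$$
So $u$ solves \eqref{ns} with $F=A$ whenever
\begin{equation}\label{feq}
\partial_tf=\Delta f-\tfrac\ii2[\partial_1f,\partial_2f].
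\end{equation}

Since $L_2$ is an algebra, the nonlinear term maps $H^4$ to $H^3$. By the contraction principle, \eqref{feq} has a maximal solution $f\in C([0,T_f);H^4)$, which continues as long as it is bounded. It stays self-adjoint and diagonal. If $T_f<T_{u_0}$, then by Theorem A, $\nabla f$ is bounded in $H^3$ and $\partial_tf$ is bounded in $L_2$ up to $T_f$. This is impossible, so $T_{u_0}\le T_f$.

We show that $T_f<\infty$ by Levine's concavity argument \cite{Le}. The trilinear form $\tau_\theta(f(\partial_1g\,\partial_2h-\partial_2g\,\partial_1h))$ is cyclic. Hence \eqref{feq} is the $L_2$ gradient flow of
$$E(f)=\tfrac12\|\nabla f\|_{L_2}^2+\tfrac\ii6\tau_\theta(f[\partial_1f,\partial_2f]).$$
The ground state projection $e$ satisfies $\mathrm{Tr}(e[\partial_1e,\partial_2e])=c^2\,\mathrm{Tr}(e[\mathsf q,\mathsf p])=\ii c^2$. So $E(f(0))<0$ if $f(0)$ is a large positive multiple of $e$.

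Put $I=\frac12\|f\|_{L_2}^2$ and $J=-E(f)$. Then $J'=\|\partial_tf\|_{L_2}^2$ and $I'=3J+\frac12\|\nabla f\|_{L_2}^2\ge3J>0$. By the Cauchy-Schwarz inequality, $2IJ'\ge I'^2\ge3JI'$. So $JI^{-3/2}$ is nondecreasing, and $I'\gtrsim I^{3/2}$. This forces $T_f<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP} A. Benedek, A.-P. Calder\'on and R. Panzone, Convolution operators on Banach space valued functions, Proc. Nat. Acad. Sci. USA 48 (1962), 356--365.

\bibitem{BQ} C. Budd and Y.-W. Qi, The existence of bounded solutions of a semilinear elliptic equation, J. Differential Equations 82 (1989), 207--218.

\bibitem{Ca} C. P. Calder\'on, Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$, Trans. Amer. Math. Soc. 318 (1990), 179--200.

\bibitem{CHWW} D. Chen, G. Hong, L. Wang and W. Wang, Navier-Stokes equations on quantum Euclidean spaces, arXiv:2511.04318.

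\bibitem{CRS} C. Collot, P. Rapha\"el and J. Szeftel, On the stability of type I blow up for the energy super critical heat equation, Mem. Amer. Math. Soc. 260 (2019).

\bibitem{GP} I. Gallagher and F. Planchon, On global infinite energy solutions to the Navier-Stokes equations in two dimensions, Arch. Ration. Mech. Anal. 161 (2002), 307--337.

\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{Le} H. A. Levine, Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$, Arch. Rational Mech. Anal. 51 (1973), 371--386.

\bibitem{LS} D. Li and Ya. G. Sinai, Blow ups of complex solutions of the 3D Navier-Stokes system and renormalization group method, J. Eur. Math. Soc. 10 (2008), 267--313.

\bibitem{LWZ} J. Liu, Y. Wang and T. Zhou, Finite time blowup for Keller-Segel equation with logistic damping in three dimensions, arXiv:2504.12231.

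\bibitem{M} E. McDonald, Nonlinear partial differential equations on noncommutative Euclidean spaces, arXiv:2301.08306.

\bibitem{NRS} J. Ne\v cas, M. R\r u\v zi\v cka and V. \v Sver\'ak, On Leray's self-similar solutions of the Navier-Stokes equations, Acta Math. 176 (1996), 283--294.

\bibitem{OAI} OpenAI, Finite time blowup for Navier-Stokes, manuscript, September 2026.

\bibitem{PS} P. Plech\'a\v c and V. \v Sver\'ak, Singular and regular solutions of a non-linear parabolic system, arXiv:math/0302129.

\bibitem{R} P. Rapha\"el, Existence and stability of a solution blowing up on a sphere for an $L^2$-supercritical nonlinear Schr\"odinger equation, Duke Math. J. 134 (2006), 199--258.

\bibitem{SBS} M. Saitou, K. Bamba and A. Sugamoto, Hydrodynamics on non-commutative space: a step toward hydrodynamics of granular materials, Prog. Theor. Exp. Phys. (2014), 103B03.

\bibitem{Tao} T. Tao, Finite time blowup for an averaged three-dimensional Navier-Stokes equation, J. Amer. Math. Soc. 29 (2016), 601--674.

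\bibitem{Tr} W. C. Troy, The existence of bounded solutions of a semilinear heat equation, SIAM J. Math. Anal. 18 (1987), 332--336.

\bibitem{Ts} T.-P. Tsai, On Leray's self-similar solutions of the Navier-Stokes equations satisfying local energy estimates, Arch. Rational Mech. Anal. 143 (1998), 29--51.

\end{thebibliography}

\end{document}
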